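\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\prd}{\operatorname{prod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\keep}[1]{\langle #1\rangle}

\title{Computing Monadic Decompositions of Regular Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relation on words is monadically decomposable if it is a Boolean combination of regular constraints on its individual components. Barcel\'o, Hong, Le, Lin and Niskanen proved that deciding this property for regular relations is $\NL$-complete for DFA and $\PSPACE$-complete for NFA, and asked for the complexity of producing a decomposition. The best construction so far is doubly exponential for deterministic automata. We show that a decomposition can be produced within the bounds of the decision problem, even when the arity is part of the input. In particular, a decomposable relation given by a DFA has a decomposition of polynomial size. The same holds over infinite words for deterministic parity automata. For unambiguous automata on finite words, both the decision and the construction take polynomial time. We also give matching upper and lower bounds on the number of constraints, the number of products, and the size of an independent automaton.
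\end{abstract}

\section{Introduction}

A monadic decomposition describes a relation by tests that each look at a single component. For example, two binary words of length $n$ are equal iff, for each $i\le n$, the test ``the $i$th letter is $1$'' has the same outcome on both. Equality of words of unbounded length has no finite description of this kind. The example also shows that the form of the description matters: it uses $O(n)$ tests, whereas a union of Cartesian products needs $2^n$ terms.

Decompositions turn a problem about relations into problems about languages. They are used in this way in satisfiability modulo theories \cite{VBNB} and in string constraint solving \cite{CHLRW}. These applications need the decomposition itself, and their cost depends on its size.

We study \emph{regular} (or synchronous, or automatic) relations, which are accepted by finite automata that read all components in lockstep. Monadic decomposability, also called recognizability, is undecidable for the larger class of rational relations \cite{FR}. It is decidable for deterministic rational relations \cite{Stearns,Valiant,CCG}, and so for regular ones; see also \cite{Libkin,LS}. Barcel\'o, Hong, Le, Lin and Niskanen \cite[Theorem~1]{BHLLN} showed that the problem for regular relations is $\NL$-complete for DFA and $\PSPACE$-complete for NFA. Their proof was simplified, and the case of trees was settled, in \cite{BGLZ}. Bergstr\"a{\ss}er and Ganardi \cite{BG} obtained the same two bounds over infinite words, improving on \cite{LS}.

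These optimal algorithms search for a witness of \emph{non}-decomposability, and they return no decomposition when the search fails. The complexity of producing one, as a union of products or as a Boolean combination of regular constraints, is the open problem of \cite[Section~6]{BHLLN}. The best answer we know of is in \cite{BG}. It turns a deterministic multitape automaton for a decomposable relation into an \emph{independent automaton}, which has one DFA per component, in doubly exponential time and size. For an NFA, determinization makes this triply exponential.

\paragraph*{Contributions}
We strengthen the theorem of \cite{BHLLN} in two ways. The same resources suffice to output a decomposition, and the tractable case extends from DFA to unambiguous automata (UFA).

\begin{theorem}\label{thm:main}
Given a regular relation $R$, whose arity and alphabet are part of the input, one can decide whether $R$ is monadically decomposable and, if so, output a decomposition
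\begin{enumerate}
\item by an $\NL$ transducer, if $R$ is given by a DFA; the output is a polynomial-size branching program over DFA constraints;
\item in polynomial time, if $R$ is given by a UFA; the output is a circuit over UFA constraints;
\item in polynomial space, if $R$ is given by an NFA; the output is an exponential-size branching program over DFA constraints.
\end{enumerate}
\end{theorem}

The first and third items are optimal by the hardness results of \cite{BHLLN}. For UFA we know of no published bound below $\PSPACE$, even for the decision problem.

Next we determine how large decompositions must be. Let $\con(R)$ be the least number of distinct regular constraints in a Boolean combination defining $R$. Let $\prd(R)$ be the least number of products of regular languages whose union is $R$, and $\ind(R)$ the least number of states of an independent automaton for $R$.

\begin{theorem}\label{thm:size}
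Fix an arity $k\ge2$ and an alphabet of size $\sigma\ge2$. Over the decomposable relations accepted by automata with at most $n$ states, the largest values of these measures are as follows.
\[
\begin{array}{c|ccc}
 & \con & \prd & \ind\\ \hline
\text{DFA}\rule{0pt}{2.8ex} & \Theta(n) & \Theta(\sigma^{(k-1)n}) & 2^{\Theta(n\log n)}\\
\text{NFA}\rule{0pt}{2.8ex} & 2^{\Theta(n)} & 2^{2^{\Theta(n)}} & 2^{2^{\Theta(n)}}
\end{array}
\]
\end{theorem}

The upper bounds are constructive. For regular relations they remove one exponential from the bound of \cite{BG} in its own model, and two exponentials when Boolean combinations are allowed. Finally, we make the theorem of \cite{BG} on infinite words constructive.

\begin{theorem}\label{thm:omega}
Given an $\omega$-regular relation by a deterministic parity automaton, an $\NL$ transducer can decide whether it is monadically decomposable and, if so, output a polynomial-size circuit over B\"uchi constraints that defines it. For a nondeterministic B\"uchi automaton this can be done in polynomial space, with an output of exponential size.
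\end{theorem}

Our starting point is that, once the automaton of a decomposable relation has reached a cycle, any component can be \emph{delayed} by feeding its head copies of that cycle. Pumping arguments of this kind go back to \cite{Stearns,Valiant,CCG}. We use delays to make the components take turns. The automaton reads the first component, then the second, and so on, and it passes only one state from each to the next. The delay may have to be superpolynomially long, but each individual test needs to count time only modulo a small number.

Section~\ref{sec:lower} contains the lower bounds. Sections~\ref{sec:dfa} and~\ref{sec:ufa} prove Theorems~\ref{thm:main} and~\ref{thm:size}, and Section~\ref{sec:omega} proves Theorem~\ref{thm:omega}. Section~\ref{sec:conc} lists the questions that remain.

\section{Preliminaries}

Let $\Sigma$ be an alphabet of size $\sigma\ge2$, let $\bot$ be a new symbol, and put $\Gamma=\Sigma\cup\{\bot\}$ and $[k]=\{1,\dots,k\}$. Logarithms are to base $2$. The $j$th component, or \emph{tape}, of a $k$-tuple $x$ of words is $x(j)$. Tuples are concatenated componentwise. For $I\subseteq[k]$, the tuple $x|_I$ is obtained by replacing the components outside $I$ by $\varepsilon$; we write $x|_j$ for $x|_{\{j\}}$. If $x=x|_I$, then $x$ is \emph{supported on} $I$. Tuples supported on disjoint sets commute. A tuple is \emph{aligned} if its components have a common length $|x|$. We identify aligned tuples with words over $\Gamma^k$.

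A relation $R\subseteq(\Sigma^*)^k$ is \emph{regular} if some finite automaton $\A$ over $\Gamma^k\setminus\{(\bot,\dots,\bot)\}$ accepts exactly its tuples, each padded with $\bot$ to the length of its longest component. The automaton has state set $Q$, initial state $q_0$ and final states $F$, and its transitions are listed explicitly. It is \emph{unambiguous} if every word has at most one accepting run. In a DFA, unlisted transitions lead to a rejecting sink, and $\delta$ is the resulting total transition function.

A \emph{regular constraint} is a condition $w(j)\in L$, with $L$ given by an automaton. A relation is \emph{(monadically) decomposable} if it is a Boolean combination of regular constraints or, equivalently, a finite union of products of regular languages. The combination may be a formula, a circuit, or a \emph{branching program}, that is, a rooted acyclic graph whose inner nodes branch on a constraint and whose leaves accept or reject. Its size includes the automata of the constraints. An \emph{independent automaton} consists of $k$ DFA, one for each component, and a set of accepting $k$-tuples of states.

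An \emph{$\NL$ transducer} is a deterministic logarithmic-space transducer with an $\NL$ oracle. We use closure of $\NL$ under complement without further mention.

It is convenient to treat $\bot$ as an ordinary letter. Add to $\A$ a new final state, and transitions to it on $(\bot,\dots,\bot)$ from every final state, itself included. This preserves determinism and unambiguity. For $q\in Q$, let $R_q\subseteq(\Gamma^*)^k$ consist of the tuples that are accepted from $q$ after padding to any common length. Trailing occurrences of $\bot$ do not affect membership in $R_q$. The relation $R_{q_0}$ is decomposable iff $R$ is: in one direction replace each factor $L$ of a product by $L\bot^*$, and in the other restrict all constraints to $\Sigma^*$. In the upper bounds we therefore identify $R$ with $R_{q_0}$. There $n=|Q|$ includes the at most two added states.

To \emph{split $w$ at $i$} is to form the aligned tuple $x$ of the first $i$ letters of the words $w(j)\bot^\omega$, and the tuple $y$ obtained by deleting the first $i$ letters of each $w(j)$, or all letters if there are fewer. Then $w\in R$ iff $xy\in R$. A test on one letter of $x(j)$ is a regular constraint on $w(j)$. So is a regular constraint on $y(j)$, at the cost of $i$ more states.

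The \emph{residual} of a relation $S$ by a tuple $x$, aligned or not, is $S\cdot x=\{y: xy\in S\}$. In a DFA, $R_q\cdot x=R_{\delta(q,x)}$ for aligned $x$. If $R$ is decomposable, fix a morphism $h$ into a finite monoid that recognizes all languages in some decomposition, and apply it to tuples componentwise. Then $h(x)=h(x')$ implies $S\cdot x=S\cdot x'$ for every residual $S$ of $R$. In particular, $R$ has finitely many residuals. Fix $d\ge1$ such that all $d$th powers in the monoid are idempotent. Our algorithms never compute $h$ or $d$.

\begin{lemma}[Delay]\label{lem:delay}
Let $S$ be a residual of a decomposable relation $R$, and let $S\cdot c=S$. Then $S\cdot(c^d|_I)=S$ for every $I\subseteq[k]$.
\end{lemma}
\begin{proof}
The tuples $c^d\,(c^d|_I)$ and $c^d$ have the same image under $h$. Hence $S\cdot(c^d|_I)=S\cdot c^d\,(c^d|_I)=S\cdot c^d=S$.
\end{proof}

\section{Lower bounds for monadic decompositions}\label{sec:lower}

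Two words are \emph{distinguishable on tape $j$} if exchanging one for the other as the $j$th component of some tuple changes its membership in $R$. If $N$ words are pairwise distinguishable on tape $j$, then a decomposition needs at least $\log N$ constraints on that tape, and $\ind(R)\ge N$.

\begin{lemma}\label{lem:lb1}
For $k,n\ge2$, some $n$-state DFA accepts a finite $k$-ary relation $R$ with $\con(R)\ge k(n-1)\log\sigma$ and $\prd(R)\ge\sigma^{(k-1)(n-1)}$.
\end{lemma}
\begin{proof}
Identify $\Sigma$ with $\mathbb Z_\sigma$. Let $R$ consist of the aligned tuples of length $n-1$ in which the $k$ letters at each position sum to zero. A chain of $n$ states accepts $R$. No two tuples of $R$ differ in exactly one component. So every nonempty product inside $R$ is a singleton, and on each tape all words of length $n-1$ are pairwise distinguishable.
\end{proof}

\begin{lemma}\label{lem:lb2}
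For $m\ge2$, some $2m$-state DFA accepts a decomposable binary relation $R$ over two letters with $\ind(R)\ge m!$.
\end{lemma}
\begin{proof}
Let $a$ act on $\mathbb Z_m$ by adding $1$, and let $b$ exchange $0$ and $1$. Every permutation is the action $\pi_z$ of some word $z$. Put $L=\{z:\pi_z(0)=0\}$ and
\[
R=\bigcup_{0\le i<m}\bigl(\{a,b\}^iL\bigr)\times\{a^i\}.
\]
A DFA for $R$ counts until the second word ends and then runs the $m$-state automaton for $L$. If $\pi_z\ne\pi_{z'}$, choose $i<m$ with $\pi_z(-i)\ne\pi_{z'}(-i)$, and $e\ge0$ with $\pi_z(-i)+e=0$ in $\mathbb Z_m$. Then $(a^mza^e,a^i)\in R$ and $(a^mz'a^e,a^i)\notin R$. So $a^mz$ and $a^mz'$ lead to different states in the first DFA of any independent automaton.
\end{proof}

\begin{lemma}\label{lem:lb3}
For $m\ge1$, some NFA with $O(m)$ states accepts a decomposable binary relation $R$ over two letters with $\con(R)\ge2^m$ and $\prd(R),\ind(R)\ge2^{2^m}$.
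\end{lemma}
\begin{proof}
We use the error-guessing technique of \cite{MS}. Let $G$ be the set of words that list the $m$-bit numbers $0,\dots,2^m-1$ in order, least significant bit first, with each number followed by one of two separators. Then $|G|=2^{2^m}$. An NFA with $O(m)$ states accepts the complement of $G$. It looks for a malformed block, a first number other than $0^m$, a last number other than $1^m$, an earlier occurrence of $1^m$, or two bits at distance $m+1$ that violate the rule for adding one. Encoding the four letters by two bits each costs a constant factor.

Let $R=\{(u,v): u=v\text{ or }u\notin G\text{ or }v\notin G\}$. It has an NFA with $O(m)$ states, and it is decomposable because its complement is finite. The words of $G$ are pairwise distinguishable. No product inside $R$ contains both $(u,u)$ and $(v,v)$ for distinct $u,v\in G$.
\end{proof}

A branching program with $N$ nodes has an equivalent formula of size $N^{O(\log N)}$, by repeated squaring. So Theorem~\ref{thm:main} gives formulas of quasi-polynomial size. Whether polynomial size is possible is equivalent to a standard question in circuit complexity.

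\begin{proposition}\label{prop:formula}
Decomposable relations of unbounded arity have formula decompositions of size polynomial in the size of their DFA iff $\mathsf L/\mathsf{poly}=\mathsf{NC}^1/\mathsf{poly}$.
\end{proposition}
\begin{proof}
The equality says that Boolean branching programs have equivalent formulas of polynomial size. So ``if'' follows from Theorem~\ref{thm:main}.

Conversely, take a Boolean branching program with inner nodes $1,\dots,N$ in topological order. Let $R$ consist of the tuples $(z_1,0z_2,\dots,0^{N-1}z_N)$, with $z_i\in\{0,1\}$, such that the program accepts when each node $i$ takes branch $z_i$. This finite relation has a DFA with $O(N^2)$ transitions, which stores the position and the current node. On tuples of this shape, a constraint on tape $i$ is a constant or a literal in $z_i$. Substitute for $z_i$ the variable tested at node $i$. This turns a formula for $R$ into a formula for the program.
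\end{proof}

\section{Decomposing relations given by deterministic automata}\label{sec:dfa}

This section is devoted to the following lemma.

\begin{lemma}\label{lem:dfa}
Given a DFA for $R$, an $\NL$ transducer can decide whether $R$ is decomposable and, if so, output a branching program for $R$ whose constraints are DFA with $O(n^3)$ states.
\end{lemma}

Call a state \emph{cyclic} if it is reachable and lies on a cycle. Every infinite run meets a cyclic state after fewer than $n$ letters. If the run on the padded tuple $w$ first does so at time $i$, in state $q$, we split $w$ at $i$ and get $w\in R$ iff $y\in R_q$. Tests on single letters determine $i$ and $q$. It therefore suffices to decompose $R_q$ for cyclic $q$.

Fix such a $q$. Let $c$ be the label of the lexicographically first shortest cycle at $q$, and let $\ell=|c|\le n$. For the sink take $c=(\bot,\dots,\bot)$. An $\NL$ transducer can compute $c$.

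The run from a state $s$ on an ultimately periodic word $W$ is ultimately periodic. So its state at time $N!$ is the same for all large $N$; we denote this state by $\lim(s,W)$.

\begin{lemma}\label{lem:limit}
Let $x,e$ be aligned, with $|e|=\ell$ dividing $|x|$. Then $\lim(s,xe^\omega)=s'$ iff $\delta(s',e^p)=s'$ for some $p\in[n]$ and, for the least such $p$, there is an $i\ge0$ such that $p\ell$ divides $|xe^i|$ and $\delta(s,xe^i)=s'$.
\end{lemma}
\begin{proof}
If the run is in $s'$ at the times $N!$ and $(N+1)!$ for large $N$, then $s'$ lies on a cycle of the map $\delta(\cdot,e)$. This cycle has length $p\le n$, and we can take $|xe^i|=N!$. Conversely, the stated conditions put the run in $s'$ at all large multiples of $p\ell$.
\end{proof}

We first obtain a test for decomposability. For $j\in[k]$ and $s\in Q$, let $L_{j,s}$ be the set of words $u$ such that the tuple with $u$ on tape $j$ and $\varepsilon$ elsewhere lies in $R_s$. An automaton for $L_{j,s}$ is obtained from $\A$ by starting in $s$ and keeping the transitions that read $\bot$ outside tape $j$.

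\begin{proposition}\label{prop:test}
The relation $R$ is decomposable iff, for all cyclic $q$, all $j\in[k]$ and all tuples $y$,
\begin{equation}\label{eq:test}
y\in R_q\iff y(j)\in L_{j,s},\qquad\text{where } s=\lim(q,W),
\end{equation}
and $W$ carries $c(j)^\omega$ on tape $j$ and $y(i)\bot^\omega$ on each tape $i\ne j$. This condition is decidable in $\NL$.
\end{proposition}
\begin{proof}
Let $R$ be decomposable and $N$ large. By Lemma~\ref{lem:delay}, $y\in R_q$ iff $(c^{N!/\ell}|_j)\,y\in R_q$. After padding, the latter tuple consists of the first $N!$ letters of $W$ followed by $y|_j$. This gives \eqref{eq:test}.

Conversely, the state $s$ in \eqref{eq:test} does not depend on $y(j)$. So membership in $R_q$ is unchanged when $y(j)$ is replaced by a word that lies in the same languages $L_{j,s}$, $s\in Q$. Replacing one component at a time shows that $R_q$ is a Boolean combination of the constraints $y(j)\in L_{j,s}$.

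To find a violation, guess $q$, $j$ and $s$. Let $e$ carry $c(j)$ on tape $j$ and $\bot^\ell$ elsewhere, and compute the least $p\in[n]$ with $\delta(s,e^p)=s$, rejecting if there is none. Guess, letter by letter, an aligned $y$ of length divisible by $p\ell$, and simulate three runs. The first starts in $q$ and reads $y$. The second starts in $q$ and reads $y$ with tape $j$ overwritten by copies of $c(j)$. The third starts in $s$ and reads $y$ with the other tapes overwritten by $\bot$. Accept if the second run ends in $s$ and exactly one of the other two ends in $F$. This is correct by Lemma~\ref{lem:limit}, since $y$ may be padded freely.

In a violation, one of the first two runs avoids the sink. So each letter of $y$ agrees outside tape $j$ with the label of a listed transition. It can be stored as a pointer and one symbol, which takes logarithmic space whatever the arity.
\end{proof}

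We now let the components take turns. For a state $s$ and a word $u$, define
\[
\theta_j(s,u)=\lim\bigl(s,\ (\bot^\omega,\dots,\bot^\omega,\ u\bot^\omega,\ c(j+1)^\omega,\dots,c(k)^\omega)\bigr),
\]
where $u\bot^\omega$ is on tape $j$.

\begin{proposition}\label{prop:turns}
Let $R$ be decomposable and $y$ a tuple. Put $s_0=q$ and $s_j=\theta_j(s_{j-1},y(j))$ for $j\in[k]$. Then $y\in R_q$ iff $s_k\in F$. Moreover, each language $\{u:\theta_j(s,u)=s'\}$ has a DFA with at most $n^3$ states, computable in logarithmic space from $\A$ and $c$.
\end{proposition}
\begin{proof}
Let $N$ be large. Obtain $y'$ from $y$ by prefixing each $y(j)$ with $c(j)^{(j-1)N!/\ell}$ and padding to length $kN!$. By Lemma~\ref{lem:delay}, $y\in R_q$ iff $y'\in R_q$. The $j$th block of $N!$ letters of $y'$ is a prefix of the infinite word used to define $\theta_j(s_{j-1},y(j))$. So the run on $y'$ is in $s_j$ at time $jN!$, which proves the first claim.

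For the second, apply Lemma~\ref{lem:limit} with $e=(\bot^\ell,\dots,\bot^\ell,c(j+1),\dots,c(k))$. If no $p$ exists for $s'$, the language is empty. Otherwise the DFA stores the state of $\A$ and the time modulo $p\ell\le n^2$. The time determines the letters on the other tapes. The initial state is $(s,0)$, and a state is final if some word in $\bot^*$ leads from it to $(s',0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dfa}]
Decide decomposability by Proposition~\ref{prop:test}. The branching program has two phases. The first follows the run of $\A$ up to its first cyclic state. For each time $i<n$ and each non-cyclic state, it tries the listed transitions in turn, using $k$ letter tests for each. It rejects if none applies.

On reaching a cyclic state $q$ at time $i$, the program splits $w$ at $i$ and computes the states $s_1,\dots,s_k$ of Proposition~\ref{prop:turns}. A node $(i,q,j,s,s')$ tests whether $\theta_j(s,y(j))=s'$. On failure it passes to the next candidate for $s'$. On success it passes to tape $j+1$ with state $s'$ or, if $j=k$, accepts iff $s'\in F$. There are $O(kn^4)$ such nodes. The oracle is needed only for the decision, the cyclic states and their cycles.
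\end{proof}

The same construction bounds the number of products.

\begin{lemma}\label{lem:prod}
For fixed $k,\sigma\ge2$, a decomposable relation $R$ with an $n$-state DFA satisfies $\prd(R)=O(\sigma^{(k-1)n})$.
\end{lemma}
\begin{proof}
Let $Q'$ be the set of states reachable from cyclic states, and let $r=|Q'|$. For cyclic $q$, Proposition~\ref{prop:turns} writes $R_q$ as a union of at most $r^{k-1}$ products, one for each choice of $s_1,\dots,s_{k-1}$. The residual of a product is a product, so the same bound holds for all $q\in Q'$.

A run repeats no state outside $Q'$ and never leaves $Q'$. Hence it is in $Q'$ after $n-r$ letters. Split $w\in(\Sigma^*)^k$ at $n-r$. Fix the words $x(1),\dots,x(k-1)$, the state $q=\delta(q_0,x)$, and a product of $R_q$ that is to contain $y$. The tuples $w$ that fit these choices form a product of regular languages. Each $x(j)$ has fewer than $2\sigma^{n-r}$ possible values, so
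\[
\prd(R)\le(2\sigma^{n-r})^{k-1}r^k\le\sigma^{(k-1)n}\,(2r^2/2^r)^{k-1}.
\]
The last factor is bounded independently of $r$.
\end{proof}

\section{Decomposing relations given by unambiguous automata}\label{sec:ufa}

The next lemma completes the proofs of the two theorems on finite words.

\begin{lemma}\label{lem:ufa}
Given a UFA for $R$, one can decide in polynomial time whether $R$ is decomposable and, if so, output a circuit for $R$. With $w$ split at $n$ into $x$ and $y$, the inputs of the circuit are the bits of a binary encoding of the letters of $x$, and the constraints $y(j)\in L_{j,s}$ for $j\in[k]$ and $s\in Q$. These are at most $kn(1+\lceil\log(\sigma+1)\rceil)$ constraints, each given by a UFA with $O(n)$ states.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two items are Lemmas~\ref{lem:dfa} and~\ref{lem:ufa}. For the third, a polynomial-space transducer can write the subset automaton of an NFA. We run the transducer of Lemma~\ref{lem:dfa} on this automaton, recomputing its bits on demand. The oracle calls take polynomial space by Savitch's theorem.
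\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The lower bounds are Lemmas~\ref{lem:lb1}--\ref{lem:lb3}. They survive enlarging the alphabet and adding components that are required to be empty. For DFA, Lemma~\ref{lem:ufa} bounds $\con$ and Lemma~\ref{lem:prod} bounds $\prd$. For $\ind$, let the $j$th DFA store the first $n$ letters of $w(j)$, and the map $Q\to Q$ induced by the remaining letters when all other tapes read $\bot$. This takes $O(\sigma^nn^n)$ states and determines all inputs of the circuit of Lemma~\ref{lem:ufa} that concern tape $j$. The upper bounds for NFA follow by determinization.
\end{proof}

To prove Lemma~\ref{lem:ufa}, we replace states by vectors. Assume $R\ne\emptyset$, and delete all states that lie on no accepting run. For aligned $x$, let $\mu(x)$ be the $Q\times Q$ matrix that counts the runs on $x$. Let $\alpha$ be the row vector indicating $q_0$. For any tuple $y$, let $\beta(y)$ be the column vector indicating the states $s$ with $y\in R_s$. By unambiguity all these entries are $0$ or $1$, and $\beta(xy)=\mu(x)\beta(y)$.

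Let $U_t$ be the span over $\mathbb Q$ of the vectors $\alpha\mu(x)$ with $|x|\ge t$. These spaces decrease, and $U_{t+1}=\sum_{a\in\Gamma^k}U_t\mu(a)$. So they are all equal to one space $U$ from $t=n$ on. Let $P$ be a matrix whose rows are vectors $\alpha\mu(x)$ forming a basis of $U$, and put $\gamma(y)=P\beta(y)$.

\begin{lemma}\label{lem:linear}
Let $R$ be decomposable and $\emptyset\ne I\subseteq[k]$. Let $y_1,\dots,y_m$ be supported on $I$, and $z$ on $[k]\setminus I$. If $\sum_i\lambda_i\gamma(y_i)=0$ with $\lambda_i\in\mathbb Q$, then $\sum_i\lambda_i\gamma(y_iz)=0$.
\end{lemma}
\begin{proof}
Let $t\ge n$ be at least the number of residuals of $R$, and let $x$ be aligned with $|x|\ge t$. Factor it into aligned tuples as $x=x'cx''$, with $|c|>0$ and $R\cdot x'c=R\cdot x'$. Take a large multiple $e$ of $d$. Padding the components of $x'\,(c^e|_I)\,x''z$ outside $I$ gives an aligned tuple $\tilde x$ with $|\tilde x|\ge n$. For every $y$ supported on $I$, Lemma~\ref{lem:delay} shows that $xyz\in R$ iff $\tilde xy\in R$. Hence
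\[
\alpha\mu(x)\sum_i\lambda_i\beta(y_iz)=\alpha\mu(\tilde x)\sum_i\lambda_i\beta(y_i)=0,
\]
because $\alpha\mu(\tilde x)\in U$. The vectors $\alpha\mu(x)$ with $|x|\ge t$ span $U$, so the claim follows.
\end{proof}

\begin{proposition}\label{prop:bilinear}
The relation $R$ is decomposable iff for each $j=2,\dots,k$ there is a rational matrix $B_j$ such that, for all tuples $y$,
\begin{equation}\label{eq:bilinear}
\gamma(y|_{[j]})=B_j\bigl(\gamma(y|_{[j-1]})\otimes\gamma(y|_j)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $R$ be decomposable. Choose tuples $p_a$ supported on $[j-1]$ whose vectors $\gamma(p_a)$ form a basis of the span of all $\gamma(y|_{[j-1]})$. Choose tuples $p'_b$ supported on $\{j\}$ in the same way. The vectors $\gamma(p_a)\otimes\gamma(p'_b)$ are independent, so some $B_j$ maps each of them to $\gamma(p_ap'_b)$. Write $\gamma(y|_{[j-1]})=\sum_a\lambda_a\gamma(p_a)$ and $\gamma(y|_j)=\sum_b\lambda'_b\gamma(p'_b)$. Two applications of Lemma~\ref{lem:linear} give
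\[
\gamma(y|_{[j]})=\sum_a\lambda_a\gamma\bigl(p_a\,(y|_j)\bigr)=\sum_{a,b}\lambda_a\lambda'_b\gamma(p_ap'_b),
\]
which is \eqref{eq:bilinear}.

Conversely, split $w$ at $n$ into $x$ and $y$. The constraints $y(j)\in L_{j,s}$ give the vectors $\beta(y|_j)$. From these, \eqref{eq:bilinear} computes $\gamma(y|_{[2]}),\dots,\gamma(y|_{[k]})=\gamma(y)$ in turn. The letters of $x$ give $\alpha\mu(x)\in U$, and thus a row vector $v$ with $\alpha\mu(x)=vP$. Finally, $w\in R$ iff $v\gamma(y)=1$. So $R$ is a Boolean combination of the constraints listed in Lemma~\ref{lem:ufa}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ufa}]
We use the standard closure procedure for weighted automata (see \cite{Tzeng}): starting from one vector, multiply by the given matrices and keep each result that is independent of those kept so far. It yields a basis of $U_0$, and $n$ steps of the recurrence for $U_t$ yield $P$.

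Fix $j$ and put $\xi(y)=\bigl(\beta(y|_{[j]}),\ \beta(y|_{[j-1]})\otimes\beta(y|_j)\bigr)\in\{0,1\}^{n+n^2}$. All values of $\xi$ are attained on words $y$ over the letters $a\in\Gamma^j\times\{\bot\}^{k-j}$. Prefixing $y$ with $a$ multiplies $\xi(y)$ by the block-diagonal matrix with blocks $\mu(a)$ and $\mu(a')\otimes\mu(a'')$. Here $a'$ is $a$ with entry $j$ replaced by $\bot$, and $a''$ is $a$ with all other entries replaced by $\bot$. This matrix is zero unless $a$ labels a transition or both $a'$ and $a''$ do. So only polynomially many letters matter, and the closure procedure finds a basis of the span of all $\xi(y)$ in polynomial time.

Equation~\eqref{eq:bilinear} is linear in $\xi(y)$, so it need only hold on this basis. This is a linear system of polynomial size for the entries of $B_j$. If some system has no solution, $R$ is not decomposable. Otherwise, the second half of the proof of Proposition~\ref{prop:bilinear} computes membership in $R$ from the input bits in polynomial time. We output the circuit of that computation.
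\end{proof}

\section{Decomposing relations over infinite words}\label{sec:omega}

Now let $R\subseteq(\Sigma^\omega)^k$ be accepted by a deterministic parity automaton with $n$ states, given by its full transition table over $\Sigma^k$. States carry priorities, and a run accepts if the largest priority seen infinitely often is even. Let $R_q$ be the relation accepted from $q$. Constraints are now $\omega$-regular, and a \emph{B\"uchi constraint} is one given by a nondeterministic B\"uchi automaton.

\begin{lemma}\label{lem:omega}
Given a deterministic parity automaton for a decomposable relation $R$, an $\NL$ transducer can output a circuit over B\"uchi constraints that defines $R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Decomposability is in $\NL$ for deterministic parity automata \cite[Theorem~1]{BG}, and Lemma~\ref{lem:omega} gives the circuit. A B\"uchi automaton can be turned into a deterministic parity automaton of exponential size by a polynomial-space transducer, using the construction of \cite{Piterman}. We then compose transducers as in the proof of Theorem~\ref{thm:main}.
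\end{proof}

Infinite components cannot take turns, since the first would never finish. Instead, we test each component separately for being eventually composed of projections of cycles at a given state. Several such tests may succeed. We choose among them by the length of an alternating chain of cycles, a notion from \cite{Wagner,NW}. Inserting cycles into a word to expose such a chain is an idea also used in \cite{ES}.

Assume that $R$ is decomposable. We choose $h$ so that only $\varepsilon$ maps to the identity, and so that it recognizes the languages of a decomposition in the strong sense \cite{PP}. This means that, if a component is cut into infinitely many nonempty factors, replacing each by a word with the same image preserves membership in every residual of $R$. Lemma~\ref{lem:delay} holds with the same proof.

Fix a cyclic state $q$, with $c$ and $\ell$ as in Section~\ref{sec:dfa}. For disjoint $I,J\subseteq[k]$ we have
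\begin{equation}\label{eq:combine}
R_q\cdot x|_I=R_q\cdot x'|_I\ \text{ and }\ R_q\cdot x|_J=R_q\cdot x'|_J
\quad\Longrightarrow\quad R_q\cdot x|_{I\cup J}=R_q\cdot x'|_{I\cup J},
\end{equation}
because $R_q\cdot x|_I\,x|_J=R_q\cdot x'|_I\,x|_J=R_q\cdot x|_J\,x'|_I=R_q\cdot x'|_J\,x'|_I$.

For aligned $x$ of length divisible by $\ell$, let $x\keep I$ be the aligned tuple obtained by overwriting each tape $i\notin I$ with copies of $c(i)$. For a word $u$ of length divisible by $\ell$, let $u\keep j$ be the aligned tuple with $u$ on tape $j$ and copies of $c(i)$ on each other tape $i$. By Lemma~\ref{lem:delay},
\begin{equation}\label{eq:phase}
R_q\cdot x|_I=R_{\delta(q,x\keep I)}\cdot(c^e|_{[k]\setminus I})
\qquad\text{whenever $e\ge0$ and $d$ divides $e+|x|/\ell$.}
\end{equation}
So $R_q\cdot x|_I$ depends only on the state $\delta(q,x\keep I)$ and on $|x|$ modulo $d\ell$. When $d\ell$ divides $|x|$, it is the relation accepted from that state. A \emph{$j$-step} is a triple of states of the form
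\[
\bigl(\delta(q,x\keep{[j-1]}),\ \delta(q,x\keep{\{j\}}),\ \delta(q,x\keep{[j]})\bigr).
\]

From here on, cycles are nonempty and may repeat states. A \emph{type} is a pair $\rho=(r,\pi)$ such that $r$ is reachable from $q$ and lies on a cycle with largest priority $\pi$. Its \emph{depth} is the largest $D$ for which there are types $(r,\pi_0),\dots,(r,\pi_D)$ with $\pi=\pi_0<\dots<\pi_D$ of alternating parity. Let $\Lambda_\rho$ be the set of labels of the cycles at $r$ whose priorities are at most $\pi$. Let $\Lambda_\rho(j)$ be its projection to tape $j$, and put $P_\rho=\Lambda_\rho(1)\times\dots\times\Lambda_\rho(k)$. All these sets are closed under concatenation.

Fix a type $\rho$. For $j\in[k]$ and a state $t$, put
\begin{align*}
Y_{j,t}&=\{u\in\Lambda_\rho(j):\ \ell\text{ divides }|u|,\ \delta(t,u\keep j)=t\},\\
X_{j,t}&=\{u\in\Sigma^*:\ m_{j,t}\text{ divides }|u|,\ \delta(q,u\keep j)=t\}.
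\end{align*}
Here $m_{j,t}$ is the least length of a word in $Y_{j,t}$; if $Y_{j,t}$ is empty, we let $X_{j,t}$ be empty too. The words of $Y_{j,t}$ are the labels of the cycles at one state of a product automaton with at most $n^2\ell$ states. Hence $m_{j,t}\le n^3$, and $X_{j,t}Y_{j,t}^\omega$ has a B\"uchi automaton of polynomial size.

Let $T_\rho$ be the set of tuples $w$ for which there are states $q=s_0,s_1,\dots,s_k$ and $t_1,\dots,t_k$ such that $R_{s_k}=R_r$ and, for all $j$, the triple $(s_{j-1},t_j,s_j)$ is a $j$-step and $w(j)\in X_{j,t_j}Y_{j,t_j}^\omega$. The next two lemmas describe this test. Put $H=(n^3)!$.

\begin{lemma}\label{lem:in}
Let $w=xz_1z_2\cdots$, where all factors are aligned and have lengths divisible by $H$. If $R_q\cdot x=R_r$ and all $z_i$ lie in $\Lambda_\rho$, then $w\in T_\rho$.
\end{lemma}
\begin{proof}
The $k$-tuple of states $\delta(q,(xz_1\cdots z_i)\keep{\{j\}})$, $j\in[k]$, takes some value $(t_1,\dots,t_k)$ for infinitely many $i$. Merging consecutive factors preserves the hypotheses, so we may assume that it takes this value for all $i\ge0$. Then $z_i(j)\in Y_{j,t_j}$ and $x(j)\in X_{j,t_j}$. Take $s_j=\delta(q,x\keep{[j]})$.
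\end{proof}

\begin{lemma}\label{lem:out}
Every $w\in T_\rho$ can be written as $xy_1y_2\cdots$ with all $y_i\in P_\rho$ and with $R_q\cdot x=R_r\cdot p$ for some $p\in P_\rho$.
\end{lemma}
\begin{proof}
The definition of $T_\rho$ gives a factorization with $x(j)\in X_{j,t_j}$ and $y_i\in P_\rho$. Let $v_j$ be a shortest word of $Y_{j,t_j}$. Choose positive powers $p'(j)$ and $p(j)$ of $v_j$ such that $d|v_j|$ divides both $|x(j)p'(j)|$ and $|p'(j)p(j)|$. This is possible because $|v_j|$ divides $|x(j)|$. The $j$th components of $x$, $xp'$ and $xp'p$ all lie in $X_{j,t_j}$, so \eqref{eq:phase} gives
\[
R_q\cdot(xp')|_j=R_{t_j}\qquad\text{and}\qquad R_q\cdot(xp'p)|_j=R_q\cdot x|_j.
\]
By \eqref{eq:combine}, the second equality implies $R_q\cdot xp'p=R_q\cdot x$.

It remains to show $R_q\cdot xp'=R_r$. We prove $R_q\cdot(xp')|_{[j]}=R_{s_j}$ by induction on $j$; the case $j=0$ is trivial. Let $z$ witness the $j$-step $(s_{j-1},t_j,s_j)$. Prefixing $z$ with copies of $c$ does not change these three states, so we may assume that $d\ell$ divides $|z|$. By \eqref{eq:phase}, the residuals of $R_q$ by $z|_{[j-1]}$, $z|_j$ and $z|_{[j]}$ are $R_{s_{j-1}}$, $R_{t_j}$ and $R_{s_j}$. Now apply \eqref{eq:combine} to $xp'$ and $z$.
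\end{proof}

The components of a tuple in $P_\rho$ may come from different cycles. In the following two respects, such tuples still behave like cycles.

\begin{lemma}\label{lem:generic}
Let $\rho=(r,\pi)$ be a type.
\begin{enumerate}
\item $R_r\cdot py^d=R_r\cdot p$ for all $p,y\in P_\rho$.
\item There is a $g\in\Lambda_\rho$ such that every infinite product of elements of $P_\rho$, infinitely many of which equal $g$, lies in $R_r$ iff $\pi$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that $y^d|_j$ fixes $R_r\cdot p$ for each $j$. Let $J=[k]\setminus\{j\}$, and choose $\lambda\in\Lambda_\rho$ with $\lambda(j)=p(j)$. By Lemma~\ref{lem:delay},
\[
R_r\cdot p|_j=R_r\cdot(\lambda^d|_J)(\lambda|_j)=R_r\cdot\lambda\,(\lambda^{d-1}|_J)=R_r\cdot(\lambda^{d-1}|_J).
\]
Thus $R_r\cdot p=R_r\cdot z$ for some $z$ supported on $J$. The tuple $y^d|_j$ commutes with $z$. It fixes $R_r$ by Lemma~\ref{lem:delay}, since $y(j)$ is a component of a cycle at $r$.

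(2) Choose $g',g''\in\Lambda_\rho$ such that $h(g')$ lies in the minimal ideal of the finite semigroup $h(\Lambda_\rho)$ and the cycle $g''$ visits priority $\pi$. Put $g=(g'g'')^d$. Then $g^\omega\in R_r$ iff $\pi$ is even. The element $e_j=h(g(j))$ is an idempotent in the minimal ideal of $h(\Lambda_\rho(j))$. So $G_j=e_j\,h(\Lambda_\rho(j))\,e_j$ is a group with identity $e_j$.

Write the given product as $p_0gp_1g\cdots$ with $p_i\in P_\rho$. We have $R_r\cdot g=R_r$ and $h(gg)=h(g)$, so we may replace it by $(gp_0g)(gp_1g)\cdots$. On tape $j$ these factors have images in $G_j$, and some partial product recurs infinitely often. Hence tape $j$ factors as $uu_1u_2\cdots$ with $h(u)\in G_j$ and $h(u_i)=e_j=h(u^d)$. Replacing each $u_i$ by $u^d$ gives $u^\omega=(u^d)^\omega$. Replacing each $u^d$ there by $g(j)$ gives $g(j)^\omega$. Doing so on every tape yields $g^\omega$ and preserves membership in $R_r$.
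\end{proof}

\begin{proposition}\label{prop:depth}
Every tuple $w$ lies in some $T_\rho$. If $\rho=(r,\pi)$ has maximal depth among the types with $w\in T_\rho$, then $w\in R_q$ iff $\pi$ is even.
\end{proposition}
\begin{proof}
The \emph{profile} of a nonempty aligned tuple $z$ records $h(z)$ and, for each state $s$, the state $\delta(s,z)$ and the largest priority on that run. Apply Ramsey's theorem to the positions divisible by $H$. It gives an aligned factorization $w=xz_1z_2\cdots$, with all lengths divisible by $H$, in which all products $z_i\cdots z_{i'}$ have the same idempotent profile. We may assume that $x$ ends with a factor of this profile. Then all $z_i$ label cycles at $\delta(q,x)$ with the same largest priority, and Lemma~\ref{lem:in} proves the first claim.

For the second claim, let $w\in T_\rho$, where $\rho=(r,\pi)$ has depth $D$. Suppose that $\rho$ gives the wrong answer, that is, $w\in R_q$ iff $\pi$ is odd. We construct a type $\rho'$ of greater depth with $w\in T_{\rho'}$.

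\emph{Choosing a point of insertion.} Write $w=\hat xy_1y_2\cdots$ as in Lemma~\ref{lem:out}, and call the prefixes $\hat xy_1\cdots y_m$ \emph{cuts}. All their components grow without bound. For each $i$ choose a tuple $b_i$ such that $xz_1\cdots z_ib_i$ is a cut. Some value $h(b_i)$ occurs infinitely often. So there are $i<i'$ with $h(b_i)=h(b_{i'})$ such that $b:=b_i$ is, in every component, a proper prefix of $z:=z_{i+1}\cdots z_{i'}$. Write $z=ba$, and absorb $z_1,\dots,z_i$ into $x$. Both $xb$ and $xbab_{i'}$ are cuts, and therefore
\[
R_q\cdot xb=R_r\cdot p\ \text{ for some }p\in P_\rho,\qquad\text{and}\qquad h(ab)=h(ab_{i'})\in h(P_\rho).
\]

\emph{Building a chain of cycles.} Let $\rho_i=(r,\pi_i)$, for $0\le i\le D$, witness the depth of $\rho=\rho_0$. The sets $P_{\rho_i}$ increase with $i$. Let $g_i$ be given by Lemma~\ref{lem:generic}(2) for $\rho_i$. Since $ba$ and $g_i$ are aligned, so is $bg_ia$. With $N=d\cdot n!$, define the aligned tuples
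\[
E_{-1}=z,\qquad E_i=(E_{i-1}\,bg_ia\,E_{i-1})^N\quad(0\le i\le D).
\]
Each $E_i$ acts idempotently on states and is a suffix of $E_D$. So each $E_i$ labels a cycle at $r'=\delta(q,xE_D)$. Let $\pi'_i$ be the largest priority on this cycle. Since $E_{i-1}$ is a prefix of $E_i$, we have $\pi'_{-1}\le\pi'_0\le\dots\le\pi'_D$.

\emph{Determining the parities.} For $i\ge0$, the tuple $E_{i-1}\,bg_ia\,E_{i-1}$ is a product of blocks $ba$ and $bg_{m}a$ with $m\le i$. Hence $E_ib=bF_i^N$, where $F_i$ is a product of factors $ab$ and $g_m$ with $m\le i$, in which $g_i$ occurs. In particular $h(F_D)\in h(P_{\rho_D})$, and Lemma~\ref{lem:generic}(1) gives
\[
R_q\cdot xE_Db=R_r\cdot pF_D^N=R_r\cdot p=R_q\cdot xb.
\]
Append $a$, and use $h(E_Dz)=h(E_D)$ and $h(xz)=h(x)$. We obtain $R_{r'}=R_q\cdot x$. Consequently $\pi'_i$ is even iff $xE_i^\omega\in R_q$.

For $i=-1$ this holds iff $w\in R_q$, that is, iff $\pi_0$ is odd. For $i\ge0$ we have $xE_i^\omega=xbF_i^\omega$, which lies in $R_q$ iff $pF_i^\omega\in R_r$. Replace each factor $ab$ by an element of $P_\rho$ with the same image. Lemma~\ref{lem:generic}(2) then shows that this holds iff $\pi_i$ is even.

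Thus $\pi'_{-1},\dots,\pi'_D$ alternate in parity and so increase strictly. The type $\rho'=(r',\pi'_{-1})$ has depth at least $D+1$. The factors of $w$ that follow $x$ have the profile of $z$, so they lie in $\Lambda_{\rho'}$. Lemma~\ref{lem:in} gives $w\in T_{\rho'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:omega}]
As in Lemma~\ref{lem:dfa}, letter tests find the first cyclic state $q$ of the run, and the remaining constraints are applied to the corresponding suffixes. For each type $\rho$, membership in $T_\rho$ is reachability in a graph with $k+1$ layers of $n$ vertices. Its edges are the $j$-steps, guarded by the B\"uchi constraints $X_{j,t}Y_{j,t}^\omega$. This gives a circuit with $O(kn^3)$ gates. There are at most $n^2$ types. We order them by decreasing depth and accept iff the first successful one has even priority. This is correct by Proposition~\ref{prop:depth}.

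The types, the $j$-steps and the numbers $m_{j,t}$ are found by reachability and distance queries in products of at most three copies of the automaton with a counter modulo $\ell$. Depths are computed greedily from the types. The condition $R_{s_k}=R_r$ is equivalence of deterministic parity automata, which is in $\NL$ \cite[Theorem~2.1]{Schewe}. Everything else takes logarithmic space.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

For regular relations on finite or infinite words, given by deterministic or nondeterministic automata, a monadic decomposition can be produced within the complexity of deciding that one exists. On finite words, Theorem~\ref{thm:size} also gives the cost of insisting on a union of products or an independent automaton. Together these results answer the question of \cite[Section~6]{BHLLN}. The polynomial size bound does not extend to trees. Equality of complete binary trees of height $n$ over two labels has a deterministic tree automaton with $O(n)$ states, but it needs at least $2^n$ constraints by the counting argument of Section~\ref{sec:lower}.

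\smallskip\noindent
\textbf{Perspectives and future work.}
A string solver that needs its conditions to be effectively decomposable \cite{CHLRW} can be given any decomposable condition as a DFA or UFA at polynomial cost, provided that it keeps the Boolean structure unexpanded. Three questions remain open. The first is the exact complexity of the decision problem for UFA, which lies between $\NL$ and $\mathsf P$. The second is whether polynomial-size formulas exist at a fixed arity; the reduction in Proposition~\ref{prop:formula} uses unbounded arity. The third is whether the constraints in Theorem~\ref{thm:omega} can be deterministic parity automata of polynomial size.

\end{document}
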